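\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\CD}{\mathcal{CD}}
\newcommand{\Com}{\mathcal{C}om}
\newcommand{\Lie}{\mathcal{L}ie}
\newcommand{\B}{\mathsf B}
\newcommand{\vor}{\mathrm{vor}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
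\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{On the Koszul duality of Swiss-cheese operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Swiss-cheese operad of any dimension is Koszul self-dual as an operad in spectra. The same holds for the analogous operad attached to any real subspace arrangement or polyhedral cone. When the strata have positive dimension, we show that the homology operad is Koszul over every field, and that the spectral sequence of the compactification collapses at the second stage exactly when it does so in arity one. We also show that the Swiss-cheese operads of higher codimension are not formal.
\end{abstract}
\maketitle

\section{Introduction}

The Fulton--MacPherson model of the little discs operad consists of manifolds with corners, and its compositions are the inclusions of faces. Filtering by codimension gives a spectral sequence of operads. Getzler and Jones \cite{GJ} showed that it collapses at the second stage, and that this expresses the Koszul self-duality of the homology operad. The duality was lifted to integral chains by Fresse \cite{Fr11} and to spectra by Ching and Salvatore \cite{CS}.

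Hoefel and Livernet \cite{HL} carried out the first of these steps for the two-dimensional Swiss-cheese operad, in characteristic zero. They proved that its homology is a quadratic-linear Koszul operad and that the spectral sequence collapses, as Voronov \cite{Vo} had conjectured. They also found that the second sheet is a different operad from the homology. Self-duality thus fails for the homology operad. In the present paper we show that it holds for the Swiss-cheese operad itself.

We work with the operad $\cO$ of little discs in a vector space, or in a polyhedral cone, stratified by a finite arrangement of linear subspaces. Its colors are the subspaces. A half-space gives the Swiss-cheese operad $\SC_d$. The pair $\R^m\subset\R^n$ gives Idrissi's operad $\CD_{mn}$ \cite{Id}.

\begin{introthm}\label{A}
For every arrangement, $\Sigma^\infty_+\cO$ is equivalent, as an operad in spectra, to its Koszul dual with each color $s$ suspended by the sphere $S^s$. In particular $\SC_d$ is Koszul self-dual for all $d\geq1$, equivariantly for $O(d-1)$, with shift $d$ on the closed color and $d-1$ on the open color.
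\end{introthm}

We deduce the corresponding statement for integral chains. We also compute the Koszul dual of Voronov's version $\cO^\vor$, in which some input must have the color of the output. The next two theorems extend the results of \cite{HL}. They hold over any field, and assume that all colors have positive dimension.

\begin{introthm}\label{B}
The operad $H_*(\cO^\vor)$ is binary quadratic and Koszul. The operad $H_*(\cO)$ is quadratic-linear and Koszul, with generators in arities one and two.
\end{introthm}

\begin{introthm}\label{C}
The spectral sequence of $\cO$ collapses at the second stage if and only if it does so in arity one. In that case its second sheet has an explicit presentation, and differs from $H_*(\cO)$ as soon as there are two colors. Collapse holds, even over $\Z$, for $\SC_d$, for $\CD_{mn}$, for flags, for real hyperplane arrangements and for convex polyhedral cones. On the other hand, for each $r\geq3$ there is an arrangement with $d^r\neq0$.
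\end{introthm}

An operad which is self-dual, while its homology is not, cannot be formal. For $\SC_d$, non-formality is a theorem of Livernet \cite{Li}. In higher codimension we obtain the following.

\begin{introthm}\label{D}
For $n-2\geq m\geq1$, the operad $\CD_{mn}$ is not formal over any field.
\end{introthm}

This contradicts the formality theorem stated in \cite{Id}. We have not located the step of \cite{Id} responsible for the discrepancy. We therefore give a direct proof by a Massey product in arity two, independent of Theorems \ref{A}--\ref{C}. The result does not concern Willwacher's extended Swiss-cheese operads \cite{Wi}, whose closed discs may meet $\R^m$.

With one color, Theorem \ref{A} is the theorem of \cite{CS}. Malin gave a second proof of that theorem \cite{Ma2} and extended it to the right modules of framed manifolds \cite{Ma1}. We know of no earlier operadic self-duality theorem for $\SC_d$. From \cite{CS} we take the idea of pairing the compactification with the bar construction of the discs, by moving the discs along subconfigurations. From \cite{Ma2} we take the use of Pontryagin--Thom collapse maps. The construction of \cite{CS} needs discs whose radii add up to $1$, which is impossible for a single closed disc in a half-disc. A convexity argument, Lemma \ref{L:convex}, removes this constraint.

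The paper is organized as follows. Section 2 introduces the operads and their compactifications. Section 3 treats the homology operads and proves Theorem \ref{B}. Section 4, which is independent of Section 3, proves Theorem \ref{A}. Section 5 concerns the spectral sequence and proves Theorems \ref{C} and \ref{D}.

\section{Preliminaries}

\subsection{On colored operads and bar complexes}
Our colors are finitely many subspaces of a vector space. A \emph{profile} $(I;t)$ is a nonempty finite set $I$ of inputs with colors $s_i$, and an output color $t$ contained in every $s_i$. It is \emph{trivial} if it has a single input, of color $t$. It is a \emph{Voronov profile} if some input has color $t$. Our operads have only the identity in trivial profiles.

Let $Q$ be a graded operad over a field. We write $\overline Q$ for its augmentation ideal, $\B Q$ for its bar complex, and $\Tor^Q_k$ for the homology of $\B Q$ in trees with $k$ vertices. A weight graded operad is \emph{Koszul} if $\Tor^Q_k$ has weight $k$ for all $k$. It is then generated in weight one, with quadratic relations. The twisted composites $\B Q\circ_\kappa Q$ and $Q\circ_\kappa\B Q$ are quasi-isomorphic to the unit. The operads $\Com$ and $\Lie$ are Koszul, and their $\Tor$ in arity $n$ has dimension $(n-1)!$ and $1$ respectively. These facts hold over any field \cite{Fr04}, and the general ones have the same proofs with colors. Since there are no nullary operations, $\circ$ satisfies the K\"unneth formula.

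We write $M\leq N$ if $\dim M\leq\dim N$ in each profile and each multidegree. The next lemma is a variant of Markl's criterion on distributive laws \cite{Mk}.

\begin{lem}\label{L:tor}
Let $A\subset Q$ be a suboperad and $L\subset Q$ a sub-$\mathbb S$-module. Assume that $A\circ L\to Q$ is bijective, and that the image of $\overline A\circ L$ is an ideal, with quotient $Q'$. Then $\Tor^Q\leq\Tor^{Q'}\circ\Tor^A$.
\end{lem}

\begin{proof}
The functor $-\circ_\kappa\B Q$ preserves quasi-isomorphisms of right $Q$-modules, so
\[\B Q\simeq\B Q'\circ_\kappa Q'\circ_\kappa\B Q.\]
Filter the right side by the sum of $1+\dim s$ over the input colors $s$ of the factor $\B Q'$. The first twisting differential lowers this sum, and the other differentials preserve it. Hence $\Tor^Q\leq\Tor^{Q'}\circ H_*(Q'\circ_\kappa\B Q)$.

The projection $\B A\circ_\kappa Q=(\B A\circ_\kappa A)\circ L\to Q'$ is a quasi-isomorphism of right $Q$-modules. Thus $Q'\circ_\kappa\B Q\simeq\B A\circ_\kappa Q\circ_\kappa\B Q$. The same filtration bounds the homology of this complex by $\Tor^A\circ H_*(Q\circ_\kappa\B Q)=\Tor^A$.
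\end{proof}

\subsection{The Swiss-cheese operad of an arrangement}
An \emph{arrangement} consists of the following data:
\begin{itemize}
\item a Euclidean space $V$, with open unit ball $\D$;
\item a finite set $\A$ of linear subspaces, containing $V$ and closed under intersection;
\item a set $\A^+$, possibly empty, of closed half-spaces whose boundaries belong to $\A$.
\end{itemize}
Let $C$ be the intersection of the half-spaces, and $C_t$ the intersection of those whose boundary contains $t$. A \emph{color} is a member of $\A$ which is the smallest one containing some point of $C$. For colors $t\subset s$, put
\[U(s,t)=\{q\in C_t:\ s\text{ is the smallest member of $\A$ containing $t$ and $q$}\}.\]
This is a nonempty open subset of $s$, invariant under positive dilations and translations by $t$. We have $U(t,t)=t$. For fixed $t$ these sets partition $C_t$, as one sees by adding a small multiple of $q$ to a generic point of $t\cap C$.

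Let $\Conf(I;t)$ be the space of tuples of distinct points $q_i\in U(s_i,t)$. We discard the profiles for which it is empty, which can happen only if $t=0$. Put $V_I=\bigoplus_is_i$ and $W(I;t)=V_I/t$, where $t$ is embedded diagonally.

\begin{defn}
For a nontrivial profile, a point of $\cO(I;t)$ is a family of maps $D_i(v)=c_i+r_iv$, with $c_i\in U(s_i,t)$ and $r_i>0$, subject to two conditions. The balls $D_i(\D)$ are disjoint and contained in $\D$. The ball $D_i(\D)$ misses each member of $\A$ that contains $t$ but not $s_i$. Composition of maps makes $\cO$ an operad. The Voronov profiles form a suboperad $\cO^\vor$.
\end{defn}

Taking centers is a homotopy equivalence $\cO(I;t)\to\Conf(I;t)$. The arrangement $\{\R^{d-1},\R^d\}$ with the upper half-space gives $\SC_d$, and $\cO^\vor$ is then Voronov's original operad. The arrangement $\{\R^m,\R^n\}$ with no half-space gives $\CD_{mn}$, up to the usual equivalence that reduces the trivial profiles to a point.

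Fix a nontrivial profile $(I;t)$. Consider the pairs $a=(J_a,s_a)$, where $\emptyset\neq J_a\subset I$ and $s_a$ is a color with $t\subset s_a\subset s_j$ for all $j\in J_a$. Order them by $b\leq a$ if $J_b\subset J_a$ and $s_b\supset s_a$. The pairs $(\{j\},s_j)$ are the \emph{leaves}, and the others are the \emph{clusters}. The \emph{root} is $(I,t)$, and is denoted by $0$.

A \emph{tree} is a set of clusters, called vertices, which contains the root and in which any two clusters are comparable or have disjoint sets $J$. The children of a vertex $a$ form a nontrivial profile with output $s_a$. We denote the corresponding spaces by $\cO(a)$, $W(a)$, and so on.

Suppose that each vertex $a$ of a tree is labeled by a point of $\cO(a)$. For a vertex or leaf $a$, let $D_a(v)=c_a+r_av$ be the composite of the discs on the path from the root to $a$, with $D_0=\mathrm{id}$. Put $\D_a=D_a(\D)$. Note that $c_a\in s_a$.

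\begin{lem}\label{L:sep}
Let $b$ be a cluster, and $v$ the smallest vertex of a labeled tree with $b\leq v$. No point of $s_b$ lies in all the balls $\D_e$, where $e$ runs over the children of $v$ meeting $J_b$.
\end{lem}

\begin{proof}
Distinct children have disjoint balls. If only one child $e$ meets $J_b$, then $s_e\not\subset s_b$, since otherwise $b\leq e$. As $s_v\subset s_b$, the map $D_v$ preserves $s_b$, and $\D_e$ misses $s_b$ by the definition of $\cO(v)$.
\end{proof}

\subsection{On the compactification}
For a cluster $a$ put $W_a=(\bigoplus_{j\in J_a}s_j)/s_a$. For $b\leq a$ there is a projection $W_a\to W_b$, written $y\mapsto y|_b$. A configuration has nonzero image in each $W_a$. Let $F(I;t)$ be the closure of the image of $\Conf(I;t)$ in the product of the unit spheres of the $W_a$. We write its points as $x=(x_a)$. The image $\mathring F(I;t)$ of $\Conf(I;t)$ is the quotient by translations along $t$ and dilations. It is an open subset of the unit sphere of $W_0=W(I;t)$.

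This is a real De Concini--Procesi model, as studied by Gaiffi \cite{Ga}. It specializes to the compactifications of \cite{Ko,Vo,Id}. We recall the proof of the properties that we use.

\begin{prop}\label{P:F}
The space $F(I;t)$ is a compact manifold with corners, with interior $\mathring F(I;t)$. Its open strata are the products $\prod_{a\in T}\mathring F(a)$, indexed by the trees $T$. Grafting makes $F$ an operad, and identifies the closure $F_T$ of a stratum with $\prod_{a\in T}F(a)$.

Write $F_b$ for $F_{\{0,b\}}$, so that $F_T=\bigcap_{b\in T}F_b$. For $b<a$, the vector $x_a|_b$ is a nonnegative multiple of $x_b$. The multiple is positive if $x$ is interior, and zero if $x\in F_b$.
\end{prop}

\begin{proof}
The multiple is positive on $\mathring F$, hence nonnegative on its closure. Given $x$, represent $x_0$ by a tuple of points of $C_t$ and group the equal points. A group $J$ with value in $U(s,t)$ gives a leaf or a cluster $(J,s)<0$. Repeat this with the coordinate $x_{(J,s)}$, whose representatives lie in $C_s$. We obtain a tree $T$ and a point of each $\mathring F(a)$. If $a$ is the smallest vertex with $b\leq a$, then $x_a|_b\neq0$, as in Lemma \ref{L:sep}. So these data determine $x$. The vanishing of $x_a|_b$ for $b\in T$ and $a>b$ follows from this description.

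Now fix $T$. Orthogonal complements of the diagonals give splittings $W_a=\bigoplus_{v\leq a}W(v)$. Take $u_a\in\mathring F(a)$ for each vertex, and small numbers $\epsilon_a\geq0$ for $a\neq0$. Define recursively $y_a=u_a+\sum_e\epsilon_ey_e$, where $e$ runs over the children of $a$ that are vertices. For a cluster $b$, let $x_b$ be the direction of $y_a|_b$, where $a$ is the smallest vertex above $b$. This is continuous in $(u,\epsilon)$. It is an interior point when all $\epsilon_a$ are positive, so it always lies in $F$. Its tree consists of the root and the vertices with $\epsilon_a=0$.

Conversely, $u_a$ is the direction of the $W(a)$-component of $x_a$, and $\epsilon_e$ is the ratio of the norms of the $W(e)$- and $W(a)$-components of $x_a$. These are continuous functions on an open subset of $F$. The two constructions are mutually inverse on interior points, hence everywhere by density. We have obtained charts with corners around each stratum. In these charts, grafting is the inclusion of a coordinate face.
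\end{proof}

The spaces $F$ and their faces are compact and semialgebraic, so they can be triangulated compatibly.

Let $\cW$ be the Boardman--Vogt resolution of $\cO$. Its points are labeled trees with a length $\ell_a\in[0,1]$ for each vertex $a\neq0$. A vertex of length $0$ is composed into its parent, and grafting creates a vertex of length $1$. Let $\partial\cW$ be the subspace where some length is $1$. The following comparison is due to Salvatore \cite{Sa} for one color.

\begin{lem}\label{L:rho}
There are equivalences of operads $\cO\leftarrow\cW\xrightarrow{\rho}F$, and $\rho$ is an equivalence of pairs $(\cW,\partial\cW)\to(F,\partial F)$.
\end{lem}

\begin{proof}
The left map forgets lengths and composes. To define $\rho$, shrink by the factor $1-\ell_a$ the disc in which each vertex $a$ is inserted. For a cluster $b$, take the smallest vertex $v\geq b$, compose the shrunken subtree with root $v$, and project its centers to $W_b$. The result is nonzero by Lemma \ref{L:sep}, and its direction is $\rho(w)_b$. This defines a continuous map of operads. On trees with one vertex it takes centers, so it is an equivalence. It therefore restricts to an equivalence $\prod_{a\in T}\cW(a)\to F_T$ on each face. The faces intersect in the same way on both sides, and the gluing lemma concludes.
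\end{proof}

\section{The homology operads}

In this section all colors have positive dimension and coefficients lie in a field. Put $\cH=H_*(\cO)$.

\subsection{Description of the operad $\cH$}
The unary operations form a category $\cU$, with $\cU(s,t)=H_*(U(s,t))$. Let $b_{s,t}$ be the dimension of this space. The operations involving only the color $t$ form the homology $e_t$ of a little discs operad. By \cite{Co}, it is generated by a commutative product and a Poisson bracket of degree $\dim t-1$ if $\dim t\geq2$. If $\dim t=1$ it is the associative operad, and the bracket will mean the commutator. Let $\Lie_t\subset e_t$ be generated by the bracket.

For $u\in\cU(s,t)$ with $s\neq t$, and with diagonal $\sum u'\otimes u''$, we have, up to Koszul signs,
\begin{equation}\label{E:rel}
[u(a),b]=0,\qquad u(ab)=\sum u'(a)\,u''(b).
\end{equation}
Indeed, the composition $\cO(t,t;t)\times\cO(s;t)\to\cO(s,t;t)\simeq U(s,t)$ is homotopic to the second projection, and the bracket is a reduced class. Both sides of the second relation come from the map $q\mapsto(q,q+v)$, for a nonzero vector $v\in t$.

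A \emph{monomial} of profile $(I;t)$ is a product $u_1(L_1)\cdots u_p(L_p)$ formed in $e_t$ as follows. The set $I$ is partitioned into blocks $J_1,\dots,J_p$, ordered by their least elements. Each block $J_j$ has a single color $s$. The element $L_j$ belongs to a fixed basis of $\Lie_s(J_j)$, and $u_j$ to a fixed basis of $\cU(s,t)$.

\begin{prop}\label{P:basis}
The monomials form a basis of $\cH(I;t)$. If $n_s$ inputs have color $s$, its dimension is $\prod_sb_{s,t}(b_{s,t}+1)\cdots(b_{s,t}+n_s-1)$.
\end{prop}

\begin{proof}
The space $\Conf(I;t)$ is the product over $s$ of the spaces $\Conf_{n_s}(U(s,t))$. A monomial is, up to sign, the cross product of its parts of each color. So we may assume that all inputs have one color $s$. For $s=t$ this is the usual basis of $e_t$. Let $s\neq t$, and write $U=U(s,t)$ and $b=b_{s,t}$.

The space $\Conf_{n+1}(U)$ is the complement in $\Conf_n(U)\times U$ of $n$ disjoint copies of $\Conf_n(U)$ with trivial normal bundles. The Gysin sequence gives $\dim H_*(\Conf_n(U))\leq b(b+1)\cdots(b+n-1)$. This bound equals $\sum_\pi\prod_{J\in\pi}b\,(|J|-1)!$, summed over partitions $\pi$, which is the number of monomials.

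It remains to prove independence. Let $\omega_{ij}$ be the pullback of the top class of the unit sphere of $s$ under the direction of $q_i-q_j$. Given $\pi$, consider the classes $\prod_{J\in\pi}\alpha_J\omega_J$. Here $\alpha_J\in H^*(U)$ is pulled back along one point of $J$, and $\omega_J$ is the product of the $\omega_{ij}$ along a spanning tree of $J$. The $\omega_J$ span the dual of $\Lie_s(J)$ \cite{Co}. In a monomial with partition $\pi'$, the blocks are separated along a line of $t$, so $\omega_{ij}$ restricts to zero when $i$ and $j$ lie in different blocks. Our classes therefore vanish on it unless $\pi$ refines $\pi'$. For $\pi'=\pi$ they separate all linear combinations of monomials. Independence follows by triangularity.
\end{proof}

Only the smallest color can have dimension one. If it does, filter $\cH$ by the powers of the ideal generated by its bracket, and let $\cH^\flat$ be the associated graded operad. Otherwise put $\cH^\flat=\cH$. In $\cH^\flat$ every color carries a commutative product and a Poisson bracket, and \eqref{E:rel} holds. The monomials span it, hence form a basis. Writing $\Com$ and $\Lie$ for the suboperads generated by all products and by all brackets, we get
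\[\cH^\flat=\Com\circ\cU\circ\Lie.\]

\begin{prop}\label{P:bound}
We have $\Tor^{\cH}\leq\Tor^{\Lie}\circ\Tor^{\cU}\circ\Tor^{\Com}$.
\end{prop}

\begin{proof}
The filtration gives $\Tor^\cH\leq\Tor^{\cH^\flat}$. By the Leibniz rule and the second relation in \eqref{E:rel}, the monomials with at least two factors span an ideal of $\cH^\flat$. Apply Lemma \ref{L:tor} with $A=\Com$. In the quotient $\cU\circ\Lie$, the subspace $\overline\cU\circ\Lie$ is an ideal by the first relation. Apply the lemma again with $A=\cU$.
\end{proof}

\subsection{The operads $H_*(\cO^\vor)$ and $\cH$ are Koszul}
Let $\mathcal T(M)$ be the free operad on $M$, and let $R\subset M\oplus\mathcal T^{(2)}(M)$. Following \cite{GTV}, the presentation $\mathcal T(M)/(R)$ is \emph{quadratic-linear Koszul} if three conditions hold. First, $R\cap M=0$. Second, $(R\otimes M+M\otimes R)\cap\mathcal T^{(2)}(M)\subset R$. Third, the operad $\mathcal T(M)/(qR)$ is Koszul, where $qR$ is the projection of $R$ to $\mathcal T^{(2)}(M)$.

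Give a profile $(I;t)$ the weight $|I|-1$ if it is a Voronov profile, and $|I|$ otherwise. Let $M$ be the part of $\cH$ of weight one. It consists of the $e_t(2)$ and, for $s\neq t$, of the operations $u(a)$ and $u(a)b$. For $\SC_2$ these are the five generators used in \cite{HL}.

The weight of a composite $\alpha\circ_k\beta$ is at most the sum of the weights. Equality holds exactly in the following two cases:
\begin{equation}\label{E:add}
\text{$\beta$ has a Voronov profile, or $k$ is the only input of $\alpha$ having the output color of $\alpha$.}
\end{equation}
Let $q\cH$ be the associated graded operad. It has the same components as $\cH$, and its compositions are set to zero outside these cases.

\begin{thm}\label{T:koszul}
The operads $q\cH$ and $H_*(\cO^\vor)$ are Koszul. If $R$ is the kernel of $M\oplus\mathcal T^{(2)}(M)\to\cH$, then $\mathcal T(M)/(R)$ is a quadratic-linear Koszul presentation of $\cH$.
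\end{thm}

\begin{proof}
To show that $q\cH$ is Koszul, it suffices to treat $q\cH^\flat$. By \eqref{E:rel}, $G=\Com\circ\cU$ is a suboperad of $\cH^\flat$, with $G(I;t)=\bigotimes_i\cU(s_i,t)$. Brackets have Voronov profiles, so $q\cH^\flat=qG\circ\Lie$. The monomials outside $\Lie$ span an ideal. By Lemma \ref{L:tor}, it suffices to treat $qG$.

Filter $\B(qG)$ by the sum, over the vertices, of the weight times the dimension of the output color. In the associated graded complex, an edge is contracted only when its two ends have the same output color. This complex is a sum of tensor products of complexes $X(I;t)$, spanned by the trees all of whose vertices have output color $t$. Contractions in such a tree do not affect the labels of the leaves. Hence
\[X(I;t)=\Big(\bigotimes_i\cU(s_i,t)\Big)\otimes\B Z(I;t),\]
where $Z$ is the following operad. It has the color $t$ and one other color, which stands for all $s\neq t$. It has one basis element in each profile with output $t$, and no other nontrivial operation. A composite of basis elements is the basis element in the cases \eqref{E:add}, and zero otherwise.

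Let $Z_1\subset Z$ consist of the profiles with at most one input of color $t$. Then $Z=Z_1\circ\Com$, and the profiles having an input of the other color form an ideal. By Lemma \ref{L:tor}, it suffices to treat $Z_1$. Its trees are linear. A profile with $p$ inputs of the other color has weight $p$, and its bar complex is spanned by the ordered partitions of these inputs. The differential merges adjacent blocks. This is the cellular cochain complex of a permutohedron, whose cohomology lies in the partitions with $p$ blocks. Thus $Z_1$ is Koszul, and so is $q\cH$.

By \eqref{E:add}, the profiles which are not Voronov form an ideal of $q\cH$. So $H_*(\cO^\vor)$ is a retract of $q\cH$, and is Koszul.

Finally, Koszulity gives $q\cH=\mathcal T(M)/(qR)$. In particular $M$ generates $\cH$. The surjection $\mathcal T(M)/(R)\to\cH$ is bijective, because in each profile its source has dimension at most that of $\mathcal T(M)/(qR)$. The two remaining conditions hold because $M$ injects into $\cH$ and $R$ is the whole kernel.
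\end{proof}

\section{The Koszul dual operad}

In this section the arrangement is arbitrary, and the color $0$ is allowed.

\subsection{On the duality pairing}
We use the topological bar construction \cite{Ch,CS}. For a nontrivial profile, put $Y=[0,1]\times\cW(I;t)$ and regard the first coordinate as the length $\ell_0$ of the root. Let $\partial Y$ be the subspace where $\ell_0=0$ or some length is $1$. Then
\[\B\cO(I;t)=Y/\partial Y.\]
The cooperad structure along a cluster $b$ cuts a tree at $b$, and keeps $\ell_b$ as the root length of the detached subtree. It sends trees without the vertex $b$ to the base point. The Koszul dual operad is $K\cO=\Map(\B\cO,\mathbb S)$, where $\mathbb S$ is the sphere spectrum.

Let $S^s$ be the one-point compactification of $\D\cap s$, and put $S^I=\bigwedge_iS^{s_i}$. The suspension of $K\cO$ by the spheres $S^s$ is the convolution operad in orthogonal spectra
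\[\widetilde K\cO(I;t)=\Map_*\big(\B\cO(I;t)\wedge S^t,\ \Sigma^\infty S^I\big).\]
By Lemma \ref{L:rho}, the source is homotopy equivalent to a finite complex. So this mapping spectrum has the correct homotopy type, namely $S^{W(I;t)}\wedge K\cO(I;t)$.

Let $x\in F(I;t)$, let $a$ be a cluster, and let $\pi_a$ be the orthogonal projection onto $s_a$. The ray of $x_a$ has a unique representative $(\hat x_{a,j})_{j\in J_a}$ with these two properties:
\begin{itemize}
\item the smallest closed ball containing the points $\pi_a\hat x_{a,j}$ is centered at the origin;
\item $\max_j|\hat x_{a,j}|=2$.
\end{itemize}
It depends continuously on $x$, and the origin lies in the convex hull of the $\pi_a\hat x_{a,j}$. The normalization depends only on the set of points, and not on their multiplicities.

\begin{lem}\label{L:convex}
Let $T$ be a tree, $x\in F(I;t)$ and $p\in t$. Choose numbers $m_a\geq0$ for the vertices, and convex sets $\Gamma_a\subset V$ for the vertices and leaves. Assume that $\pi_a\Gamma_a\subset\Gamma_a$ for every vertex $a$, and that $\Gamma_e\subset\Gamma_a$ for each child $e$ of $a$. For a vertex or leaf $a$ and $j\in J_a$, put
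\[z^a_j=p+\sum_{v\in T,\ v>a}m_v\hat x_{v,j}.\]
If $z^j_j\in\Gamma_j$ for every leaf $j$, then $z^a_j\in\Gamma_a$ for all $a$ and all $j\in J_a$.
\end{lem}

\begin{proof}
We argue by induction from the leaves. Let $a$ be a vertex. By Proposition \ref{P:F}, there are $q\in s_a$ and $\lambda\geq0$ with $z^a_j=q+\lambda\hat x_{a,j}$ for all $j\in J_a$. If $e$ is the child containing $j$, then $z^e_j=q+(\lambda+m_a)\hat x_{a,j}$, and this point lies in $\Gamma_a$ by induction. The point $q$ is a convex combination of the projections $\pi_az^e_j$, so $q\in\Gamma_a$. Finally $z^a_j$ lies on the segment from $q$ to $z^e_j$.
\end{proof}

For $x\in F(I;t)$, $y\in Y$ and $p\in t$, put
\begin{equation}\label{E:z}
z_i=p+\sum_{a}\ell_ar_a\,\hat x_{a,i}\ \in s_i,
\end{equation}
where $a$ runs over the vertices of $y$ with $i\in J_a$. Contracting a vertex of length zero does not change $z_i$. Define $\Phi(x,y,p)\in S^I$ to be $(D_i^{-1}z_i)_{i\in I}$ if $z_i\in\D_i$ for all $i$, and the base point otherwise. This is a continuous map.

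\begin{lem}\label{L:support}
Suppose that $\Phi(x,y,p)$ is not the base point. Then $p\in\D$ and $y\notin\partial Y$. If moreover $x\in F_b$, then $b$ is a vertex of $y$.
\end{lem}

\begin{proof}
Apply Lemma \ref{L:convex} with $\Gamma_a=\D_a$ and $m_a=\ell_ar_a$. First, $p=z^0_j\in\D$. Next, for a vertex $a$ and the child $e$ containing $j$, both $z^a_j$ and $z^e_j$ lie in $\D_a$. Their difference has norm $2\ell_ar_a$ for some $j$, so $\ell_a<1$. If $\ell_0=0$, then $p$ lies in the balls of all children of the root, against Lemma \ref{L:sep}.

Suppose that $x\in F_b$ and that $b$ is not a vertex. Let $v$ be the smallest vertex above $b$. Then $x_a|_b=0$ for every vertex $a\geq v$. So $p+\sum_{a\geq v}m_a\hat x_{a,j}$ is a point of $s_b$ independent of $j\in J_b$. It lies in $\D_e$ for each child $e$ of $v$ meeting $J_b$. This again contradicts Lemma \ref{L:sep}.
\end{proof}

We have thus constructed a map
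\[\Phi\colon F(I;t)_+\wedge\B\cO(I;t)\wedge S^t\longrightarrow S^I.\]

\begin{prop}\label{P:map}
The adjoints of the maps $\Phi$ form a morphism of operads $\Sigma^\infty_+F\to\widetilde K\cO$.
\end{prop}

\begin{proof}
Let $x=x'\circ_kx''$, and let $b$ be the cluster formed by the inputs of $x''$. We compare $\Phi(x,y,p)$ with the composite of the maps attached to $x'$ and $x''$. If $b$ is not a vertex of $y$, both give the base point, by Lemma \ref{L:support}.

Otherwise cut $y$ into $y'$ and $y''$. For a vertex $a$ of $y''$ we have $\hat x_a=\hat x''_a$ and $D_a=D'_kD''_a$. For a vertex $a$ of $y'$, the tuple $\hat x_a$ is $\hat x'_a$ with its $k$-th point, if present, repeated over $J_b$. This is where we use that the normalization ignores multiplicities. Hence $z_i=z'_i$ for $i\notin J_b$, while for $j\in J_b$
\[(D'_k)^{-1}z_j=p''+\sum_{a\leq b,\ j\in J_a}\ell_ar''_a\,\hat x''_{a,j},\qquad\text{where }p''=(D'_k)^{-1}z'_k\in s_b.\]
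The right side is formula \eqref{E:z} for $(x'',y'',p'')$. So the two maps agree when $p''\in\D$. When $p''\notin\D$, both give the base point, by Lemma \ref{L:support} applied to $(x'',y'',p'')$.
\end{proof}

\subsection{The operad $\cO$ is self-dual}

\begin{thm}\label{T:dual}
The maps
\[\Sigma^\infty_+\cO\longleftarrow\Sigma^\infty_+\cW\longrightarrow\Sigma^\infty_+F\xrightarrow{\ \Phi\ }\widetilde K\cO\]
are equivalences of operads. They are equivariant for the isometries of $V$ preserving each member of $\A$ and of $\A^+$.
\end{thm}

\begin{proof}
Equivariance is clear from the formulas. By Lemma \ref{L:rho} and Proposition \ref{P:map}, it remains to show that $\Phi$ is a Spanier--Whitehead duality. By \cite{Sp}, it is enough to check that the slant product with the pullback of the generator of $S^I$ is an isomorphism from $H_*(F;\Z)$ to the reduced cohomology of $\B\cO\wedge S^t$. We may replace $F$ by $\mathring F$.

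Since $D_i^{-1}z_i=(z_i-c_i)/r_i$, the class in question is the pullback of the generator under the map of pairs
\[\Psi\colon\mathring F\times(Y,\partial Y)\times(\overline\D\cap t,\partial\overline\D\cap t)\to(V_I,V_I\smallsetminus0),\qquad\Psi=(z_i-c_i)_i.\]
We deform $\Psi$ in three steps.

\smallskip
\emph{Step 1.} For $\tau\in[0,1]$, shrink by the factor $1-\tau\ell_a$ the disc in which each vertex $a\neq0$ is inserted. Let $D_a^\tau(v)=c_a^\tau+r_a^\tau v$ be the resulting composites. Put
\[\Psi_{\tau,\sigma}=\Big(p+\ell_0\hat x_{0,i}+\sigma\sum_{a\neq0,\ i\in J_a}\ell_ar_a^\tau\hat x_{a,i}-c_i^\tau\Big)_i.\]
Move $(\tau,\sigma)$ from $(0,1)$ to $(1,1)$ and then to $(1,0)$. Along this path we claim the following, even for arbitrary $p\in t$ and $\ell_0\geq0$:
\begin{equation}\label{E:zero}
\Psi_{\tau,\sigma}=0\ \Longrightarrow\ p\in\D,\quad0<\ell_0<1,\quad\ell_a<1\text{ for all }a.
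\end{equation}
Apply Lemma \ref{L:convex} with $\Gamma_a=D^\tau_a(\D)$, which is a ball or a point. The assertions on $p$ and $\ell_0$ follow as in Lemma \ref{L:support}. Suppose that $\ell_a=1$ with $a\neq0$. If $r_a^\tau>0$, then $\tau<1$ and $\sigma=1$, and the diameter of $\Gamma_a$ gives a contradiction as before. If $r_a^\tau=0$, then $\Gamma_a$ is a point of $s_a$, so the tuple $z^a$ vanishes in $W_a$. But this tuple is a positive multiple of $x_a$, since $x$ is interior and $\ell_0>0$. This proves \eqref{E:zero}. So we have a homotopy of maps of pairs.

\smallskip
\emph{Step 2.} Write $y=(\ell_0,w)$ and split $V_I=t\oplus W$, with $W=W(I;t)$. Then $\Psi_{1,0}=(p+g,\psi)$, where $g$ and $\psi$ depend only on $(x,y)$. Wherever $\psi=0$, taking $p=-g$ in \eqref{E:zero} shows that $g\in\D$ and $y\notin\partial Y$. We may therefore scale $g$ to zero through maps of pairs. The result is the suspension by $S^t$ of
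\[\psi\colon\mathring F\times(Y,\partial Y)\to(W,W\smallsetminus0),\qquad\psi=\alpha(x)\,\ell_0\,x_0-\beta(w)\,\rho(w)_0,\]
where $\alpha$ and $\beta$ are positive continuous functions.

\smallskip
\emph{Step 3.} Whenever $x_0=\rho(w)_0$, taking $\ell_0=\beta/\alpha$ in \eqref{E:zero} gives $\beta<\alpha$ and $w\notin\partial\cW$. We may therefore deform $(\alpha,\beta)$ linearly to $(2,1)$. The resulting map factors through the equivalence $\rho$ of Lemma \ref{L:rho}, followed by
\[\mathring F\times([0,1],\{0,1\})\times(F,\partial F)\to(W,W\smallsetminus0),\qquad(x,\ell,x')\mapsto2\ell x_0-x'_0.\]
This map vanishes exactly when $\ell=1/2$ and $x'=x$. For fixed $x$ it is a local homeomorphism at its zero. The pulled back class is thus the product of a generator for the interval with a Thom class of the diagonal. Its slant product is the Poincar\'e--Lefschetz isomorphism $H_j(\mathring F)\cong H^{\dim F-j}(F,\partial F)$.
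\end{proof}

\subsection{On Voronov's operad and on chains}
Let $T$ be a tree and $\Xi$ a set of clusters not in $T$. Let $F_{T,\Xi}$ be the quotient of $(F_T)_+$ by its intersections with the faces $F_b$, for $b\in\Xi$. Let $\B_{T,\Xi}$ be the subspace of $\B\cO$ formed by the trees with no vertex in $\Xi$, modulo the trees that do not contain $T$.

\begin{lem}\label{L:faces}
The map $\Phi$ induces a Spanier--Whitehead duality $F_{T,\Xi}\wedge\B_{T,\Xi}\wedge S^t\to S^I$.
\end{lem}

\begin{proof}
The map is well defined by Lemma \ref{L:support}. For $\Xi=\emptyset$ we have $F_T=\prod_{a\in T}F(a)$ and $\B_{T,\emptyset}=\bigwedge_{a\in T}\B\cO(a)$. By Proposition \ref{P:map}, the pairing is then stably a smash product of the dualities of Theorem \ref{T:dual}. In general we use induction on $|\Xi|$. The pairings are compatible with the cofiber sequences
\[F_{T\cup b,\Xi}\to F_{T,\Xi}\to F_{T,\Xi\cup b},\qquad\B_{T,\Xi\cup b}\to\B_{T,\Xi}\to\B_{T\cup b,\Xi},\]
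in which the terms indexed by $T\cup b$ are points if this set is not a tree. The five lemma concludes.
\end{proof}

Let $N\subset F$ be the operadic ideal generated by the profiles which are not Voronov.

\begin{cor}
There is an equivalence of operads $\Sigma^\infty(F_+/N_+)\to\widetilde K(\cO^\vor)$.
\end{cor}

\begin{proof}
Both sides are trivial outside Voronov profiles. In a Voronov profile, let $\Xi$ be the set of clusters $(J,s)$ having no leaf of color $s$. A tree has only Voronov vertices exactly when it avoids $\Xi$. Thus $N=\bigcup_{b\in\Xi}F_b$, and the subcooperad $\B\cO^\vor$ of $\B\cO$ is $\B_{\{0\},\Xi}$. Apply Lemma \ref{L:faces}.
\end{proof}

Let $\Lambda(I;t)=\Hom(\widetilde H_*S^t,\widetilde H_*S^I)$. This operad has rank one in each profile, in degree $\dim W(I;t)$. The convolution operad $\Hom(\B C_*\cO,\Lambda)$ is the suspended Koszul dual of the operad of integral chains.

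\begin{cor}\label{C:chains}
There is a zigzag of dg operads from $C_*\cO$ to $\Hom(\B C_*\cO,\Lambda)$, whose backward arrows are quasi-isomorphisms, and which induces an isomorphism on homology.
\end{cor}

\begin{proof}
The pointed operad $P(I;t)=\Map_*(S^t,S^I)$ has its first reduced homology group in degree $\dim W(I;t)$, and that group is $\Lambda(I;t)$. Let $P'\subset\widetilde C_*P$ consist of the cycles of this degree and all chains of higher degree. It is a quasi-isomorphic suboperad, and it maps to $\Lambda$.

Shuffle products with the intervals of lengths give a map $\B C_*\cO\to\widetilde C_*\B\cO$ compatible with cutting. It is a quasi-isomorphism, by the filtration by the number of vertices. So $\Phi$ yields morphisms of operads
\[C_*F\to\Hom(\B C_*\cO,\widetilde C_*P)\leftarrow\Hom(\B C_*\cO,P')\to\Hom(\B C_*\cO,\Lambda).\]
The middle one is a quasi-isomorphism, since $\B C_*\cO$ is free and bounded below. On homology, the zigzag induces the slant product of Theorem \ref{T:dual}. It remains to connect $C_*F$ to $C_*\cO$ by Lemma \ref{L:rho}.
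\end{proof}

\section{On the spectral sequence}

We return to colors of positive dimension and, unless otherwise stated, to coefficients in a field.

\subsection{On the first sheet of the spectral sequence}
Let $F^k\subset F$ be the union of the strata whose trees have at least $k$ vertices. This filtration is multiplicative. It gives a spectral sequence of operads with $E^1_k=H_*(F^k,F^{k+1})$, in which $d^r$ raises $k$ by $r$. Its last sheet is the graded operad associated with the induced filtration $F^k\cH$. The next statement extends \cite[Lemma 4.1.1]{HL}.

\begin{prop}\label{P:E1}
There is an isomorphism of dg operads $E^1\cong\Hom(\B\cH,\Lambda)$. In particular $E^2_k$ is dual to $\Tor^\cH_k$. Classes dual to internal degree $j$ have total degree $\dim W(I;t)-k-j$.
\end{prop}

\begin{proof}
Filter $\B\cO$ by the number of vertices. By Lemma \ref{L:support}, $F^k$ pairs trivially with trees having fewer than $k$ vertices. Hence $\Phi$ is a map of filtered operads. On the $k$-th filtration quotients it is the sum, over trees $T$ with $k$ vertices, of the pairings of Lemma \ref{L:faces} with $\Xi$ the complement of $T$. So it is an isomorphism on first sheets. The first sheet for $\B\cO$ is the bar complex of $\cH$, because each vertex contributes one interval of lengths, whose end $0$ gives the composition.
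\end{proof}

\subsection{On the second sheet of the spectral sequence}
Let $\cD$ be the unary part of $E^2$. Let $\mathcal P(\cD)$ be the operad generated by the category $\cD$ and the operads $e_t$, subject to the relations
\begin{equation}\label{E:rel2}
[u(a),b]=0,\qquad u(ab)=0\qquad\text{for }u\in\cD(s,t),\ s\neq t.
\end{equation}
It is spanned by the monomials formed with a basis of $\cD$.

\begin{thm}\label{T:collapse}
The spectral sequence collapses at $E^2$ if and only if it does so in arity one. In that case:
\begin{enumerate}[i)]
\item $E^2\cong\mathcal P(\cD)$ as operads;
\item if there are at least two colors, $E^2$ is not isomorphic to $\cH$;
\item if $\cD$ is Koszul for the grading by $k$, so is $E^2$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\theta_s(z)=\sum_k\dim\Tor^\cU_k(s,t)z^k$. Propositions \ref{P:E1} and \ref{P:bound} give the coefficientwise inequality
\begin{equation}\label{E:count}
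\sum_k\dim E^2_k(I;t)\,z^k\leq z^{|I|-1}\prod_s\theta_s(z)(\theta_s(z)+1)\cdots(\theta_s(z)+n_s-1).
\end{equation}
Indeed, a partition $\pi$ of $I$ into blocks $J$ of a single color $s_J$ contributes
\[z^{|\pi|-1}\prod_{J\in\pi}\theta_{s_J}(z)\,(|J|-1)!\,z^{|J|-1}.\]
Collapse in arity one means that $\theta_s(1)=b_{s,t}$ for all $s$ and $t$. By Proposition \ref{P:basis}, the right side of \eqref{E:count} at $z=1$ is then $\dim\cH(I;t)=\dim E^\infty(I;t)$. So the spectral sequence collapses and \eqref{E:count} is an equality. The converse is clear.

i) Choose the bases of $\cU$ adapted to the filtration. A monomial whose unary factors have filtrations $k_1,\dots,k_p$ lies in $F^k\cH$, for $k=|I|-1+\sum k_j$. The monomials are counted, according to this $k$, by the right side of \eqref{E:count}. By dimension, their classes form a basis of $E^\infty=E^2$.

The relations of $e_t$ and the first relation in \eqref{E:rel2} hold in $E^\infty$. Let $u\in F^k\cU(s,t)$ with $k\geq1$. It comes from the subspace $F^k$, so its diagonal lies in $F^k\cU\otimes F^k\cU$. By \eqref{E:rel}, $u(ab)$ lies in $F^{2k+1}\cH\subset F^{k+2}\cH$. Hence it vanishes in $E^\infty_{k+1}$. We obtain a map $\mathcal P(\cD)\to E^2$ sending a spanning family to a basis.

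ii) Let $t\subsetneq s$ be colors. The degree zero part of $e_s(2)$ is spanned by the product. Its composites with unary operations from $s$ to $t$ all vanish in $E^2$. In $\cH$ they do not, by \eqref{E:rel} and Proposition \ref{P:basis}.

iii) The proof of Proposition \ref{P:bound} applies to $\mathcal P(\cD)$, with \eqref{E:rel2} in place of \eqref{E:rel}. It bounds $\Tor^{\mathcal P(\cD)}$ by $\Tor^\Lie\circ\Tor^\cD\circ\Tor^\Com$, in which weight and number of vertices agree.
\end{proof}

\begin{cor}
The spectral sequence collapses at $E^2$, over every field and over $\Z$, for $\SC_d$ with $d\geq2$ and for $\CD_{mn}$ with $n>m\geq1$. The same holds for flags of subspaces, real hyperplane arrangements and convex polyhedral cones, provided the colors have positive dimension. For $\SC_d$ and $\CD_{mn}$, the operad $E^2$ is quadratic and Koszul.
\end{cor}

\begin{proof}
With two colors, the nontrivial unary part of $E^1$ lies in $k=1$. So it collapses, and $\cD$ is Koszul. For hyperplane arrangements and cones, the components of $U(s,t)$ are convex. The unary part of $E^1$ then lies in the single row $j=0$.

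For a flag $t_0\subset\dots\subset t_r$ and $i<j$, the space $U(t_j,t_i)=t_j\smallsetminus t_{j-1}$ has the homotopy type of a sphere. Let $f_j$ be the class of a point in $\cU(t_j,t_{j-1})$, and $h_j$ a generator of the reduced homology. Composition is homotopic to the projection onto the sphere of the larger color. So $\cU$ is generated by the $f_j$ and $h_j$, with relations $h_{j-1}f_j=h_{j-1}h_j=0$. These relations are quadratic monomials. Hence $\Tor^\cU(t_j,t_i)$ has as a basis the words whose consecutive pairs are all relations. There are two of them, $h_{i+1}\cdots h_{j-1}f_j$ and $h_{i+1}\cdots h_{j-1}h_j$, as required.

In all these cases the $b_{s,t}$ are independent of the field. So $H_*(\cO;\Z)$ and the integral first sheet are free. The dimension of $E^2$ is also independent of the field, so the integral second sheet is torsion free. Its higher differentials vanish, because they vanish rationally.
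\end{proof}

The following example completes the proof of Theorem \ref{C}. It shows that Theorem \ref{B} alone does not force collapse.

\begin{exa}
Let $V=\R\times P_1\times P_2$ with $\dim P_1=\dim P_2=r\geq3$. Choose a complete flag in each $P_i$. Let $\A$ consist of $V$ and the subspaces $\R\times L$, for $L$ in either flag, and let $\A^+$ be empty. Put $t=\R\times0$. Then $U(V,t)\simeq S^{r-1}\times S^{r-1}$. For an intermediate color $s$ we have $U(V,s)\simeq S^{r-1}$, and the remaining nontrivial unary spaces are equivalent to $S^0$.

In the profile $(V;t)$, the bar complex therefore has internal degrees $0$, $r-1$ and $2r-2$. The last one occurs only for the tree with one vertex. It gives a nonzero class of $E^2_1$, of total degree $2r-1-(2r-2)=1$. This class cannot survive, as $H_1(U(V,t))=0$, and no differential reaches $k=1$. Since $d^m$ lowers the internal degree by $m-1$, the class supports a nonzero $d^r$ or $d^{2r-1}$. Trees have at most $r+1$ vertices, so $d^r\neq0$.
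\end{exa}

\subsection{On formality}
If $C_*\cO$ were quasi-isomorphic to $\cH$, then Corollary \ref{C:chains} and Proposition \ref{P:E1} would give an isomorphism of operads $\cH\cong E^2$. For $\SC_d$ and $\CD_{mn}$ this is excluded by Theorem \ref{T:collapse}. We now give a direct proof for $\CD_{mn}$, using the operadic Massey products of Livernet \cite[Section 5]{Li}.

Let $\lambda$ be a binary cycle and $h$ a unary cycle in a dg operad, with $\lambda\circ_1h=du$ and $\lambda\circ_2h=dv$. Then $u\circ_2h\pm v\circ_1h$ is a cycle, for a suitable sign. Its class is well defined modulo the changes of $u$ and $v$ by cycles. The resulting coset is invariant under quasi-isomorphisms, and contains $0$ if the operad is formal.

\begin{proof}[Proof of Theorem \ref{D}]
Put $t=\R^m$, $s=\R^n$ and $c=n-m\geq2$. We compute in $C_*F$. Let $\lambda$ be a fundamental cycle of $F(t,t;t)=S^{m-1}$, and $h$ a fundamental cycle of $F(s;t)=S^{c-1}$.

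The manifold $F(s,t;t)$ is compact and orientable, of dimension $n-1$, and has the homotopy type of $S^{c-1}$. Its boundary is the single face $F(t,t;t)\times F(s;t)$. So it has a fundamental chain $u$ with $du=\lambda\circ_1h$. Choose $v$ in $F(t,s;t)$ in the same way. Since $H_{n-1}(S^{c-1})=0$, the Massey product has no indeterminacy.

The manifold $X=F(s,s;t)$ is compact, connected and orientable, of dimension $2n-m-1$. It has three faces, indexed by the clusters $(\{1,2\},s)$, $(\{1\},t)$ and $(\{2\},t)$. The first face is $N_1=S^{c-1}\times S^{n-1}$. It is disjoint from the other two, since the corresponding clusters do not lie in a common tree. The union $N_2$ of the other two faces is thus a closed manifold, and $\partial X=N_1\sqcup N_2$.

The cycle $u\circ_2h\pm v\circ_1h$ is supported in $N_2$ and has degree $2n-m-2$. It restricts to a generator of the local homology at the interior points of these two faces, so it is nonzero in $H_{2n-m-2}(N_2)$. Now the kernel of $H_{2n-m-2}(\partial X)\to H_{2n-m-2}(X)$ is spanned by the boundary of the fundamental class of $X$, which has a nonzero component on $N_1$. Our cycle is therefore nonzero in $H_*(X)$, and the Massey product does not contain $0$.
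\end{proof}

\end{document}
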